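\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bL}{{\bf L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\fk}{\mathfrak{k}}

\title{\bf $\kappa$ symmetric WZNW models in ten dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $\kappa$ symmetric WZNW models in the critical dimension. The bosonic part is any ten-dimensional Lorentzian group manifold solving the NS-NS supergravity equations with a constant or linear dilaton, such as AdS$_3\times$S$^3\times$T$^4$, AdS$_3\times$S$^3\times$S$^3\times$S$^1$ or the five-brane throat. The heterotic and type II Green-Schwarz actions are given in closed form, to all orders in all 16 or 32 fermionic coordinates, with no $\kappa$ gauge fixing. The heterotic field equation gives a chiral current in every $\kappa$ gauge. Every nondegenerate solution is shown to be locally $\kappa$ equivalent to a right/left factorized one. The OSp(2$\mid$2) model of Hatsuda and Michishita is recovered as a consistent truncation.
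\end{abstract}

\section{Introduction}

A bosonic string on a group manifold is solvable because the Wess-Zumino (WZ) term turns the field equation into a chiral conservation law \cite{W84},
\begin{equation}
\partial_-(g^{-1}\partial_+g)=0\quad\to\quad g=g_{(-)}(\sigma^-)\,g_{(+)}(\sigma^+)~.\label{bos}
\end{equation}
The Green-Schwarz superstring needs a WZ term for another reason, its $\kappa$ symmetry \cite{GS,HeM}. Models on non-abelian supergroups which combine the two were studied by Isaev and Ivanov \cite{II}. Hatsuda and Michishita \cite{HM} constructed a heterotic model of this kind on OSp(2$\mid$2), with bosonic part AdS$_3\times$S$^1$. They showed its $\kappa$ symmetry and proposed a factorized solution in a particular $\kappa$ gauge. Their model is four-dimensional, and its embedding into a critical string was left open.

In ten dimensions the action is known in terms of supervielbeins for every supergravity background \cite{W86,GHMNT}. The difficulty is to find the supervielbeins. Group theory supplies them when all the fermionic coordinates belong to unbroken supersymmetries \cite{MT,KRR}, but AdS$_3$ backgrounds break at least half of the supersymmetry. Accordingly the known all-order actions for AdS$_3\times$S$^3\times$T$^4$ and AdS$_3\times$S$^3\times$S$^3\times$S$^1$ are lower-dimensional or $\kappa$ gauge fixed \cite{AdS3,BSZ,CZ}. The supercosets contain 16 of the 32 type II fermions, and they have no $\kappa$ symmetry once the flat directions are added; see \cite{Z} and appendix A of \cite{LS}. With all the fermions kept, the action is known to quartic order \cite{Wulff,SW}. A complete superspace with broken supersymmetries is known for AdS$_4\times{\bf CP}^3$, where it descends from an eleven-dimensional supercoset \cite{GSW}.

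In this paper we solve the superspace constraints exactly for every ten-dimensional NS-NS group manifold background. The target superspace is not a supergroup. Its Maurer-Cartan equations are deformed by the dilatino superfield, and they are consistent because the operator $\cD$ in the dilatino variation satisfies $\cD^2=0$. We integrate them in closed form, which gives the heterotic action \eqref{explicit} and the type II actions \eqref{IIexplicit}. To our knowledge these are the first explicit all-order actions for the AdS$_3$ backgrounds above with all the fermions and the full $\kappa$ symmetry. We also prove that the supersymmetric version of \eqref{bos} is the general solution. The analysis is classical, and Ramond-Ramond flux is not included.

Section 2 describes the backgrounds and derives the supersymmetric one forms. Section 3 presents the action and examines its global supersymmetry, its $\kappa$ symmetry and its solutions, and then extends it to type II strings. In section 4 we recover the OSp(2$\mid$2) model and the flat limit.

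\section{Superspace over a group manifold}

\subsection{Group manifolds}

Let $K$ be a simply connected ten-dimensional Lie group whose Lie algebra $\fk$ has an invariant metric $u\cdot v$ of signature $(-,+,\dots,+)$. In a basis $t_a$ put $f_{abc}=[t_a,t_b]\cdot t_c$. The background consists of the bi-invariant metric, the parallelizing flux $f_{abc}$, and a dilaton whose gradient is a central element $X\in\fk$, possibly zero. The only supergravity equation which is not automatic is the dilaton equation
\begin{equation}
X\cdot X=\frac1{24}f_{abc}f^{abc}~,\label{dil}
\end{equation}
which we assume from now on. These backgrounds were classified in \cite{par}.

An S$^3$ of radius $\ell$ contributes $1/\ell^2$ to the right hand side of \eqref{dil}, and an AdS$_3$ contributes $-1/\ell^2$. Examples are
\begin{equation}
\begin{array}{ll}
{\rm AdS}_3\times{\rm S}^3\times{\bf R}^4: & X=0,\quad \ell_0=\ell_1~,\\
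{\rm AdS}_3\times{\rm S}^3\times{\rm S}^3\times{\bf R}: & X=0,\quad \ell_0^{-2}=\ell_1^{-2}+\ell_2^{-2}~,\\
{\bf R}^{1,5}\times{\bf R}\times{\rm S}^3: & X\cdot X=\ell_1^{-2}~,
\end{array}\label{ex}
\end{equation}
as well as ${\bf R}^{1,1}\times$SU(3) and the Nappi-Witten plane waves. Flat spatial directions orthogonal to $X$ may be compactified.

Let $S$ be the space of Majorana-Weyl spinors $\psi^\alpha$, and $S^*$ its dual with elements $\chi_\alpha$. The $16\times16$ matrices $\gamma^a_{\alpha\beta}$ and $\gamma^{a\,\alpha\beta}$ are real and symmetric, with $\{\gamma^a,\gamma^b\}=2\eta^{ab}$. We write $\gamma(v)=v^a\gamma_a$ and $\chi\psi=\chi_\alpha\psi^\alpha$, and we regard $\psi\gamma\psi'=(\psi\gamma^a\psi')t_a$ as an element of $\fk$. Define on $S\oplus S^*$
\begin{equation}
\rho(v)=v^a\rho_a~,\qquad \rho_a=-\frac14f_{abc}\gamma^{bc}~,\qquad
\cD=\gamma(X)-\frac1{12}f_{abc}\gamma^{abc}~.
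\end{equation}
Since $[\rho(v),\gamma(u)]=\gamma([v,u])$, $\rho$ is the spin lift of the adjoint representation. We also denote the corresponding representation of $K$ by $\rho$. The cubic part of $\cD$ is the one in Kostant's Dirac operator \cite{Kostant}.

We need the following identities:
\begin{gather}
[\rho(v),\cD]=0~,\qquad \{\cD,\gamma(v)\}=2\rho(v)+2X\cdot v~,\qquad \cD^2=0~,\label{Did}\\
\gamma(\psi\gamma\psi)\psi=0~,\qquad \psi\cD\psi=X\cdot(\psi\gamma\psi)\qquad\mbox{for commuting }\psi~.\label{Fierz}
\end{gather}
The first identity in \eqref{Did} is the invariance of $f_{abc}$ and $X$. The second follows from $\{\gamma_a,f_{bcd}\gamma^{bcd}\}=6f_{abc}\gamma^{bc}$. Together they show that $\cD^2$ commutes with every $\gamma(v)$. So $\cD^2$ equals its scalar part $X\cdot X-f_{abc}f^{abc}/24$, which vanishes by \eqref{dil}. In \eqref{Fierz} the first identity is the ten-dimensional cyclic identity, and the second holds because $\gamma^{abc}_{\alpha\beta}$ is antisymmetric.

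\subsection{Structure equations}

The superspace has coordinates $g\in K$ and sixteen anticommuting $\theta^\alpha$. All signs are governed by the total parity, which is the Grassmann parity plus the form degree. The exterior derivative and contractions are odd and act from the left. Thus $\theta$ and bosonic one forms are odd, $d\theta$ is even, and $\theta\gamma\theta=0$.

We look for a $\fk$ valued one form $A$, an $S$ valued one form $F=d\theta+\cdots$ and an $S^*$ valued odd function $\chi$, all depending only on $\theta$, such that
\begin{align}
dA+\tfrac12[A,A]&=-F\gamma F~,\nonumber\\
\nabla F&=(\chi F)F-\tfrac12\gamma(F\gamma F)\chi~,\label{MC}\\
\nabla\chi&=\cD F+(\chi F)\chi~,\nonumber
\end{align}
where $\nabla=d+\rho(A)$. These equations are gauge covariant. They are therefore also satisfied by
\begin{equation}
\bL=g^{-1}dg+g^{-1}Ag~,\qquad L=\rho(g^{-1})F~,\qquad \hat\chi=\rho(g^{-1})\chi~,\label{viel}
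\end{equation}
which are the bosonic supervielbein, the fermionic supervielbein and the dilatino.

The form of \eqref{MC} is taken from the type I superspace constraints, eqs.~(3.8), (3.13) and (3.19) of \cite{TW}, with constant flux, constant $X$ and no gravitino field strength. We will not assume that this specialization is consistent. That is part of the derivation below.

\subsection{Supersymmetric one forms}

Introduce a scalar and two $10\times10$ matrices, all bilinear in $\theta$,
\begin{equation}
N=\theta\cD\theta~,\qquad R^a{}_b=\theta\gamma^a\rho_b\theta~,\qquad \Omega^a{}_b=\theta\gamma^a{}_b\cD\theta~,
\end{equation}
and put
\begin{equation}
h=(1-N)^{-1/2}~,\qquad M_k=R+k\,\Omega+2k(k+1)N~.
\end{equation}
The structure equations \eqref{MC} are solved exactly by
\begin{align}
A&=\sum_{k=1}^8A_k~,\qquad A_k=-\frac{2^k}{(2k)!}\,M_{k-1}\cdots M_2M_1\,(\theta\gamma\,d\theta)~,\label{A}\\
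F&=h\Big[d\theta+\sum_{k=1}^8\frac1{2k+1}\Big(\rho(A_k)+X\cdot A_k+k\,\gamma(A_k)\cD\Big)\theta\Big]~,\label{F}\\
\chi&=h\,\cD\theta~.\label{chi}
\end{align}
The product is empty for $k=1$, so $A_1=-\theta\gamma\,d\theta$.

We derive this in three steps with the radial gauge method \cite{HS,MT,KRR}. Let $\iota$ be the contraction with $\theta^\alpha\partial/\partial\theta^\alpha$, so that $\iota\,d\theta=\theta$. The operator $\Delta=d\iota+\iota d$ commutes with $d$ and $\iota$. It counts the total number of $\theta$'s and $d\theta$'s, which we call the weight. Take \eqref{chi} as the definition of $\chi$. Then
\begin{equation}
\Delta h=h^3N~,\qquad \chi\theta=-hN~,\qquad \Delta\chi=(1+h^2N)\chi~,\qquad \cD\chi=0~.\label{hid}
\end{equation}

\paragraph{Step 1: radial equations.}
Define the one forms $A$ and $F$ by
\begin{align}
\Delta A&=-2h\,\theta\gamma F~,\label{radA}\\
\Delta F&=d(h\theta)+h\rho(A)\theta+h^2NF-h(\chi F)\theta-h\gamma(\theta\gamma F)\chi~.\label{radF}
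\end{align}
On the right hand sides $A$ and $F$ are multiplied by terms of positive weight, so there is a unique solution by recursion in the weight.

Put $a=\iota A$ and $b=\iota F-h\theta$. Contracting \eqref{radA} and \eqref{radF} and using \eqref{hid} gives
\begin{equation}
\Delta a=2h\,\theta\gamma b~,\qquad
\Delta b=h\rho(a)\theta+h^2Nb+h(\chi b)\theta+h\gamma(\theta\gamma b)\chi~.
\end{equation}
This system is homogeneous, and $a$ and $b$ have no part of weight zero. The same recursion gives $a=b=0$, that is
\begin{equation}
\iota A=0~,\qquad \iota F=h\theta~.\label{gauge}
\end{equation}

\paragraph{Step 2: the structure equations hold.}
Write $V=F\gamma F$ and $\tau=(\chi F)F-\frac12\gamma(V)\chi$. The errors in \eqref{MC} are
\begin{equation}
\cE_1=dA+\tfrac12[A,A]+V~,\quad \cE_2=\nabla F-\tau~,\quad \cE_3=\nabla\chi-\cD F-(\chi F)\chi~.
\end{equation}
By \eqref{gauge} we have $\iota(\chi F)=h^2N$ and $\iota V=2h\,\theta\gamma F$. Then \eqref{radA}, \eqref{radF} and the third equation of \eqref{hid} state exactly that
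\begin{equation}
\iota\cE_1=\iota\cE_2=\iota\cE_3=0~.\label{iE}
\end{equation}

Let $\approx$ denote equality up to terms in which some $\cE_i$ is multiplied by a coefficient of positive weight. From \eqref{Fierz}, $(\chi F)^2=0$ and $\chi\gamma\chi=0$ we get
\begin{equation}
F\gamma^a\tau=(\chi F)V^a-\tfrac12F\{\gamma^a,\gamma(V)\}\chi=0~,\qquad \chi\tau=0~.
\end{equation}
Hence
\begin{equation}
\nabla V\approx0~,\qquad d(\chi F)\approx F\cD F=X\cdot V~.\label{dchiF}
\end{equation}
The Bianchi identity gives $\nabla\cE_1=\nabla V\approx0$. Using $\nabla^2=\rho(\cE_1-V)$, \eqref{Did} and \eqref{Fierz}, we also find
\begin{align}
\nabla\cE_2&\approx-\rho(V)F-(X\cdot V)F+(\chi F)\tau+\tfrac12\gamma(V)\big(\cD F+(\chi F)\chi\big)\nonumber\\
&=-\tfrac12\cD\gamma(V)F=0~,\\
\nabla\cE_3&\approx-\rho(V)\chi-\cD(\cE_2+\tau)-(X\cdot V)\chi+(\chi F)\cD F\nonumber\\
&=-\cD\cE_2-\tfrac12\gamma(V)\cD\chi=-\cD\cE_2~.
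\end{align}
The last equality is where $\cD^2=0$, and so the dilaton equation, is used.

Suppose that the $\cE_i$ do not all vanish, and let $m\geq1$ be the lowest weight occurring in any of them. The parts of weight $m$ satisfy
\begin{equation}
d\cE_1^{(m)}=d\cE_2^{(m)}=0~,\qquad d\cE_3^{(m)}=-\cD\cE_2^{(m)}~.
\end{equation}
With \eqref{iE} this gives $m\,\cE_i^{(m)}=\iota\,d\cE_i^{(m)}=0$ for each $i$, a contradiction. Therefore \eqref{MC} holds.

\paragraph{Step 3: closed form.}
Now \eqref{dchiF} is exact. Since $X$ is central, $X\cdot[A,A]=0$, so $\chi F+X\cdot A$ is closed. Its contraction is $h^2N=\Delta\log h$, and hence
\begin{equation}
\chi F=d\log h-X\cdot A~.
\end{equation}
Insert this and \eqref{radA} into \eqref{radF}, and put $F=hF'$. The terms with $dh$ and $NF$ cancel, leaving
\begin{equation}
\Delta F'=d\theta+\big(\rho(A)+X\cdot A\big)\theta+\tfrac12\gamma(\Delta A)\cD\theta~.
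\end{equation}
Only even weights occur in $A$. Denoting its part of weight $2k$ by $A_k$, we obtain \eqref{F}. Equation \eqref{radA} then becomes
\begin{equation}
(1-N)\Delta A=-2\,\theta\gamma F'=-2\,\theta\gamma\,d\theta+\sum_k\frac2{2k+1}\big(R+k\Omega+kN\big)A_k~.
\end{equation}
Comparing equal weights gives
\begin{equation}
A_1=-\theta\gamma\,d\theta~,\qquad (k+1)(2k+1)A_{k+1}=M_kA_k~,
\end{equation}
which is \eqref{A}. The series stops at $k=8$ because $A_k$ contains $2k-1$ undifferentiated $\theta$'s. This completes the derivation.

\section{$\kappa$ symmetric ten-dimensional WZNW action}

We require of the heterotic action that:
\begin{enumerate}
\item its bosonic part is the WZNW model on $K$;
\item its WZ form is closed, and the part depending on $\theta$ has an explicit two form potential;
\item it is invariant under the supersymmetries of the background;
\item it has a $\kappa$ symmetry which removes eight of the sixteen $\theta$'s;
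\item it has a chiral current, and its solutions factorize as in \eqref{bos}.
\end{enumerate}

Let $e_\pm$ be a null frame on the worldsheet with dual one forms $e^\pm$. Any one form is expanded as $L=e^+L_++e^-L_-$. The action is
\begin{align}
S&=T\int e^+e^-\Big[\bL_+\cdot\bL_-+\Psi^Ie_-(\Psi^I)\Big]+T\int H~,\label{S}\\
H&=-\bL\cdot(L\gamma L)-\tfrac16\bL\cdot[\bL,\bL]~,\label{H}
\end{align}
where $\Psi^I$ are the 32 free left-moving gauge fermions. Factors of $i$ are absorbed into the reality convention for Grassmann numbers. We write $j=g^{-1}dg$ and $r=dg\,g^{-1}$.

\begin{itemize}
\item Criterion 1: at $\theta=\Psi=0$ the action is
\begin{equation}
S_K[g]=T\int e^+e^-\,j_+\cdot j_--\frac T6\int j\cdot[j,j]~.
\end{equation}
\item Criterion 2: by \eqref{MC}, $H$ is the Chern-Simons form $\omega(\bL)=\bL\cdot d\bL+\frac13\bL\cdot[\bL,\bL]$. So $dH=(L\gamma L)\cdot(L\gamma L)$, which vanishes by \eqref{Fierz}. As for a gauged WZNW model \cite{W92}, inserting \eqref{viel} gives
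\begin{equation}
H=-\tfrac16\,j\cdot[j,j]+d(A\cdot r)+\omega(A)~.
\end{equation}
The form $\omega(A)$ is closed, and $\iota\,\omega(A)=-A\cdot\Delta A$. Therefore
\begin{equation}
\omega(A)=d\Delta^{-1}\iota\,\omega(A)=-d\sum_{k,l}\frac{l}{k+l}A_k\cdot A_l~.\label{pot}
\end{equation}
\end{itemize}
Adding the kinetic term, we obtain the complete action in terms of $g$, $\theta$ and $\Psi$:
\begin{equation}
\boxed{\,S=S_K[g]+T\int e^+e^-\Big[2A_+\cdot r_-+\sum_{k+l\leq9}\frac{2k}{k+l}A_{k,+}\cdot A_{l,-}+\Psi^Ie_-(\Psi^I)\Big]\,}\label{explicit}
\end{equation}
with $A_k$ given by \eqref{A}. Terms with $k+l>9$ contain more than sixteen $\theta$'s and vanish. Criteria 3--5 are verified in the next three subsections.

\subsection{Global supersymmetry}

On a group manifold the gravitino condition has sixteen solutions, and the dilatino condition selects those in $S_0=\ker\cD\subset S$ \cite{par}. We show by Cartan's graph argument that each element of $S_0$ gives a symmetry of \eqref{S}.

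The map $\hat\chi=h\rho(g^{-1})\cD\theta$ is a submersion onto the odd vector space $\cD S$. In the product of two copies of the superspace, the equation $\hat\chi=\hat\chi'$ therefore defines a submanifold $W$. Consider along $W$ the distribution of rank $(10|16)$ defined by
\begin{equation}
\bL-\bL'=0~,\qquad L-L'=0~.
\end{equation}
The third equation of \eqref{MC} shows that it annihilates $d\hat\chi-d\hat\chi'$, so it is tangent to $W$. The first two equations show that it is integrable on $W$. Since $(\bL,L)$ is a coframe, each leaf is the graph of a local diffeomorphism preserving $\bL$, $L$ and $\hat\chi$. Such a map preserves the kinetic term and $H$, and so it preserves the action up to a surface term.

One leaf passes through each point of $W$. Hence these symmetries act locally simply transitively on the locus $\hat\chi=0$, which is $\theta\in S_0$. On this locus \eqref{MC} becomes
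\begin{equation}
d\bL+\tfrac12[\bL,\bL]+L\gamma L=0~,\qquad dL+\rho(\bL)L=0~,\qquad \cD L=0~.\label{MCG}
\end{equation}
These are the Maurer-Cartan equations of the symmetry superalgebra $\fk\oplus S_0$. The action is also invariant under right multiplication of $g$ by a constant element of $K$.

For the AdS$_3$ backgrounds in \eqref{ex}, with suitable orientations,
\begin{equation}
\cD\propto\gamma^{012}(1+J)~,\qquad J=\ell_0\,\gamma^{012}\big(\gamma^{345}/\ell_1+\gamma^{678}/\ell_2\big)~,
\end{equation}
where $\ell_2=\infty$ in the first case. The matrix $J$ is traceless on $S$ and $J^2=1$, so $\dim S_0=8$. The symmetry superalgebras are the familiar $psu(1,1|2)\oplus{\bf R}^4$ and $d(2,1;\alpha)\oplus{\bf R}$ \cite{BSZ}.

\subsection{$\kappa$ symmetry invariance}

Describe a variation of $(g,\theta)$ by the contractions $\xi=\iota_\delta\bL$ and $\lambda=\iota_\delta L$. From \eqref{MC} and \eqref{H},
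\begin{equation}
\delta\bL=d\xi+[\bL,\xi]-2\lambda\gamma L~,\qquad
\delta H=d\big(\xi\cdot d\bL+2\bL\cdot(\lambda\gamma L)\big)~.\label{var}
\end{equation}
The dilatino does not appear here. Since $\lambda$ anticommutes with $e^\pm$, the terms containing $\lambda$ in the variation of the Lagrangian are
\begin{align}
\mbox{kinetic term}:&\quad 2\lambda\gamma(\bL_-)L_++2\lambda\gamma(\bL_+)L_-~,\nonumber\\
\mbox{WZ term}:&\quad 2\lambda\gamma(\bL_-)L_+-2\lambda\gamma(\bL_+)L_-~.\label{two}
\end{align}
We also vary the frame by $\delta e_+=\varphi\,e_-$ and $\delta e_-=0$. This leaves $e^+e^-$ and the $\Psi$ term unchanged. For $\xi=0$ the total variation is
\begin{equation}
\delta S=T\int e^+e^-\Big[4\lambda\gamma(\bL_-)L_++\varphi\,\bL_-\cdot\bL_-\Big]~.\label{dS}
\end{equation}
It vanishes for
\begin{equation}
\xi=0~,\qquad \lambda=\gamma(\bL_-)\kappa~,\qquad \varphi=-4\kappa L_+~,\label{kappa}
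\end{equation}
with an arbitrary odd $\kappa(\sigma)\in S^*$. This is the $\kappa$ symmetry, exact to all orders in $\theta$. On the Virasoro constraint $\bL_-$ is null, so $\gamma(\bL_-)$ has rank eight wherever $\bL_-\neq0$.

In coordinates, write \eqref{F} as $F=U(\theta)d\theta$ with $U=1+O(\theta^2)$, and put $\kappa'=\rho(g)\kappa$. Then
\begin{equation}
\delta\theta=U^{-1}\gamma(r_-+A_-)\kappa'~,\qquad \delta g\,g^{-1}=-\iota_\delta A~.\label{kcomp}
\end{equation}

\subsection{Chiral currents and the general solution}

In the conformal gauge $e_\pm=\partial_\pm$, the $\xi$ variation of the kinetic term is $-\xi\cdot(\partial_+\bL_-+\partial_-\bL_+)$ up to a total derivative. That of the WZ term is $\xi\cdot(\partial_+\bL_--\partial_-\bL_+)$. Together with \eqref{dS} and the variations of $\Psi$ and $e_-$, the complete set of field equations is
\begin{gather}
\partial_-\bL_+=0~,\qquad \gamma(\bL_-)L_+=0~,\qquad \partial_-\Psi^I=0~,\label{eom}\\
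\bL_-\cdot\bL_-=0~,\qquad \bL_+\cdot\bL_++\Psi^I\partial_+\Psi^I=0~.\label{vir}
\end{gather}
So the supersymmetric current $\bL_+$ is chiral without any $\kappa$ gauge fixing.

Let the fields take values in a finitely generated Grassmann algebra, and let ${\cal I}$ be its ideal of nilpotent elements. We call a solution nondegenerate at a point if $\bL_-\neq0$ modulo ${\cal I}$ there. We now show that near such a point, after a finite $\kappa$ transformation and in conformal coordinates, every solution has the form
\begin{equation}
\theta=\theta(\sigma^-)~,\qquad g=g_{(-)}(\sigma^-)\,g_{(+)}(\sigma^+)~,\qquad \Psi=\Psi(\sigma^+)~.\label{fact}
\end{equation}

First we reach a lightcone gauge. Choose a constant null vector $n\in\fk$ such that $n\cdot r_-$ is invertible near the point. Suppose that $\gamma(n)\theta\in{\cal I}^p$, which is true for $p=1$. Take as parameter the function
\begin{equation}
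\kappa'=-\frac{\gamma(n)\theta}{2\,n\cdot r_-}\in{\cal I}^p
\end{equation}
evaluated on the given solution. The parameter is nilpotent, so $\exp\delta_\kappa$ is a finite sum. It maps solutions to solutions and changes nothing modulo ${\cal I}$. Its terms of second and higher order lie in ${\cal I}^{2p}$. By \eqref{kcomp} and $\gamma(n)\gamma(r_-)\gamma(n)=2(n\cdot r_-)\gamma(n)$, the first order term satisfies
\begin{equation}
\gamma(n)\delta\theta=-\gamma(n)\theta\quad{\rm mod}~{\cal I}^{p+1}~.
\end{equation}
Hence the new solution has $\gamma(n)\theta\in{\cal I}^{p+1}$. After finitely many steps
\begin{equation}
\gamma(n)\theta=0~.\label{lc}
\end{equation}

Now choose conformal coordinates for the resulting frame, which does not affect \eqref{lc}. The fermionic field equation reads $\gamma(r_-+A_-)U\partial_+\theta=0$. Multiplying it by $\gamma(n)$ and using $\gamma(n)\partial_+\theta=0$ gives
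\begin{equation}
\big(2\,n\cdot r_-+\mbox{a matrix with entries in }{\cal I}\big)\,\partial_+\theta=0~.
\end{equation}
So $\partial_+\theta=0$. Then $A_+=0$ and $\bL_+=g^{-1}\partial_+g$, and the first equation of \eqref{eom} is \eqref{bos}. This proves \eqref{fact}.

Conversely, any configuration \eqref{fact} has $A_+=L_+=0$ and solves \eqref{eom}. Only the Virasoro constraints \eqref{vir} remain. The right-moving currents are
\begin{equation}
g\bL_-g^{-1}=\partial_-g_{(-)}\,g_{(-)}^{-1}+A_-~,\qquad \rho(g)L_-=F_-~,
\end{equation}
and they depend only on $\sigma^-$. The left-moving current $\bL_+=g_{(+)}^{-1}\partial_+g_{(+)}$ does not contain $\theta$.

When $K$ has an AdS$_3$ factor, the gauge \eqref{lc} also simplifies the action off shell; compare \cite{MTlc}. Take $n$ in $sl(2,{\bf R})$. Then $X\cdot n=0$, and $\rho(n)\propto\gamma(m)\gamma(n)$ for a vector $m$ orthogonal to $n$. So \eqref{lc} implies $\rho(n)\theta=0$ and, by \eqref{Did}, $\gamma(n)\cD\theta=0$. With a null $\bar n$ such that $2n\cdot\bar n=1$ we have $\theta=\gamma(n)\gamma(\bar n)\theta$, and therefore
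\begin{equation}
N=0~,\qquad Rn=\Omega n=0~,\qquad \theta\gamma\,d\theta=2n\,\big(\theta\gamma(\bar n)d\theta\big)~.
\end{equation}
Only $A_1$ survives, and it is null. The $\theta$ dependent part of the Lagrangian in \eqref{explicit} is exactly $4(n\cdot r_-)\,\theta\gamma(\bar n)\partial_+\theta$. The eight fermions $|n\cdot r_-|^{1/2}\theta$ are free and decouple from $g$.

\subsection{Type II strings}

Introduce a second spinor $\tilde\theta$, of the same chirality as $\theta$ for type IIB and of the opposite chirality for type IIA. Section 2 used only the Clifford relations, the symmetry of the $\gamma$ matrices, \eqref{Did} and \eqref{Fierz}. It therefore applies to either chirality, and with $(\gamma,X)$ replaced by $(\tilde\gamma,\tilde X)=(-\gamma,-X)$. Let $\tilde A$ and $\tilde F$ be the forms \eqref{A} and \eqref{F} obtained in this way.

The bosonic supervielbein is $\Pi=\bL-\tilde A$. By \eqref{MC} it satisfies
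\begin{equation}
d\Pi+[\tilde A,\Pi]+\tfrac12[\Pi,\Pi]=-L\gamma L+\tilde F\tilde\gamma\tilde F~.\label{IIT}
\end{equation}
The WZ form is
\begin{equation}
H_{\rm II}=-\Pi\cdot\big(L\gamma L+\tilde F\tilde\gamma\tilde F\big)-\tfrac16\Pi\cdot[\Pi,\Pi]
=\omega(\bL)-\omega(\tilde A)+d(\tilde A\cdot\bL)~,\label{IIH}
\end{equation}
and the second expression shows that it is closed. Since $\tilde\gamma=-\gamma$, \eqref{IIT} and \eqref{IIH} have the standard type II form. Using \eqref{pot}, the action $T\int e^+e^-\,\Pi_+\cdot\Pi_-+T\int H_{\rm II}$ becomes
\begin{align}
S_{\rm II}=S_K[g]+T\int e^+e^-\Big[&2A_+\cdot r_--2j_+\cdot\tilde A_--2(g^{-1}A_+g)\cdot\tilde A_-\nonumber\\
&+\sum_{k+l\leq9}\frac{2k}{k+l}\big(A_{k,+}\cdot A_{l,-}+\tilde A_{k,-}\cdot\tilde A_{l,+}\big)\Big]~.\label{IIexplicit}
\end{align}
It is even in $\theta$ and in $\tilde\theta$ separately, so there are no Ramond-Ramond fields. The symmetries of subsection 3.1 preserve it. The same argument applied to $(g^{-1},\tilde\theta)$ gives a second set of supersymmetries.

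Let $\xi=\iota_\delta\Pi$, $\lambda=\iota_\delta L$ and $\tilde\lambda=\iota_\delta\tilde F$. For $\xi=0$, \eqref{IIT} gives
\begin{equation}
\delta\Pi=[\Pi,\iota_\delta\tilde A]-2\lambda\gamma L+2\tilde\lambda\tilde\gamma\tilde F~,
\end{equation}
and the commutator drops out of the kinetic term. The $\lambda$ terms are as in \eqref{two}, with $\Pi$ in place of $\bL$. The $\tilde\lambda$ terms differ from them only by the sign of the kinetic contribution. At fixed frame this gives
\begin{equation}
\delta S_{\rm II}=4T\int e^+e^-\Big[\lambda\gamma(\Pi_-)L_+-\tilde\lambda\tilde\gamma(\Pi_+)\tilde F_-\Big]~.
\end{equation}
So \eqref{IIexplicit} has the $\kappa$ symmetry of rank $8+8$
\begin{equation}
\lambda=\gamma(\Pi_-)\kappa~,\quad \tilde\lambda=\tilde\gamma(\Pi_+)\tilde\kappa~,\quad
\delta e_+=-4(\kappa L_+)e_-~,\quad \delta e_-=4(\tilde\kappa\tilde F_-)e_+~.
\end{equation}
The remaining field equation follows by varying $g$ alone in \eqref{IIexplicit}. In the conformal gauge the equations are $\Pi_\pm\cdot\Pi_\pm=0$ and
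\begin{equation}
\partial_-\bL_+-\partial_+\tilde A_-+[\tilde A_-,\bL_+]=0~,\qquad
\gamma(\Pi_-)L_+=0~,\qquad \tilde\gamma(\Pi_+)\tilde F_-=0~.
\end{equation}
The $\kappa$ transformation leaves $\tilde\theta$ fixed, and the $\tilde\kappa$ transformation leaves $\theta$ fixed. Where both $\Pi_\pm$ are nonzero modulo ${\cal I}$, the argument of subsection 3.3 can therefore be applied to the two spinors in turn. It gives $\partial_+\theta=\partial_-\tilde\theta=0$, hence $A_+=\tilde A_-=0$, and
\begin{equation}
\theta=\theta(\sigma^-)~,\qquad \tilde\theta=\tilde\theta(\sigma^+)~,\qquad g=g_{(-)}(\sigma^-)\,g_{(+)}(\sigma^+)~.
\end{equation}

\section{OSp(2$\mid$2) truncation and flat limit}

On the locus $\cD\theta=0$ we have $N=\Omega=0$, and \eqref{A} reduces to
\begin{equation}
A=-\frac{\cosh\sqrt{2R}-1}{R}\;\theta\gamma\,d\theta~.
\end{equation}
This is the known form of a supergroup current in exponential coordinates \cite{KRR}. The terms in $M_k$ containing $\Omega$ and $N$ are what is needed to include the fermions of the broken supersymmetries.

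The heterotic action is invariant under automorphisms of $\fk$ which preserve the metric and $X$, acting on $\theta$ by their spin lift. The fixed locus of a compact group of such symmetries is a consistent truncation. Consider AdS$_3\times$S$^3\times{\bf R}^4$ with $\Psi=0$. Here $S_0$ is an eigenspace of $\gamma^{012345}$, and hence of $\gamma^{6789}$. In the rotation group SU(2)$_a\times$SU(2)$_b$ of ${\bf R}^4$, one factor SU(2)$_a$ acts on $S_0$ and the other acts on its complement. The fixed locus of SU(2)$_b$ is AdS$_3\times$S$^3$ with $\theta\in S_0$. By \eqref{MCG} this is locally the supergroup PSU(1,1$\mid$2).

Next take the diagonal U(1) in the product of SU(2)$_a$ and the SU(2) which acts on S$^3$ by conjugation. Its fixed locus keeps AdS$_3$, a great circle of S$^3$ and four of the eight fermions. The fixed superalgebra is
\begin{equation}
su(1,1|1)=osp(2|2)~.
\end{equation}
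On it $\bL$ and $L$ are the bosonic and fermionic left-invariant one forms. The metric is proportional to the supertrace, because the relative normalization of AdS$_3$ and S$^1$ is fixed by $(L\gamma L)^2=0$. So \eqref{S}, \eqref{H} and \eqref{kappa} reduce, up to normalization, to the action and the $\kappa$ symmetry of \cite{HM}.

The OSp(2$\mid$2) model is thus a sector of the critical string on AdS$_3\times$S$^3\times$T$^4$, as expected in \cite{HM}. In this embedding its circle lies in S$^3$ rather than in T$^4$. The argument of subsection 3.3 respects the truncation if $n$ is chosen tangent to AdS$_3\times$S$^1$. Hence the factorized solution proposed in \cite{HM} is locally the general nondegenerate solution of that model, up to gauge transformations.

A larger AdS$_3$ supergroup could not have given the ten-dimensional model. Take a superalgebra with a nondegenerate invariant form, with Lorentzian bosonic part $sl(2,{\bf R})\oplus({\rm compact})$, and with fermions in $sl(2,{\bf R})$ doublets. The $\kappa$ symmetry requires ${\rm ad}\,v$ to have a kernel on the fermionic generators for generic null $v$ \cite{Z}, and so by continuity for all null $v$. On a Cartan subalgebra containing the time direction, $\det({\rm ad}\,v)$ is a product of nonzero linear forms. A Lorentzian null cone lies in finitely many hyperplanes only in dimension at most two. So the compact part has rank at most one, and the spacetime dimension is at most six.

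The flat limit is $f_{abc}\to0$ and $X\to0$. Then $M_k\to0$ and $A_\pm\to\theta\gamma\partial_\pm\theta$, and in the conformal gauge the Lagrangian in \eqref{explicit} becomes
\begin{equation}
\partial_+x\cdot\partial_-x+2(\theta\gamma\partial_+\theta)\cdot\partial_-x+(\theta\gamma\partial_+\theta)\cdot(\theta\gamma\partial_-\theta)+\Psi^I\partial_-\Psi^I~.
\end{equation}
This is the ten-dimensional heterotic Green-Schwarz Lagrangian \cite{GHMR}. Similarly \eqref{IIexplicit} becomes the type II action of \cite{GS}.

\section{Conclusion and discussions}

We have extended the $\kappa$ symmetric WZNW model from OSp(2$\mid$2) to every ten-dimensional group manifold satisfying the dilaton equation, for heterotic and type II strings. The fermions enter through a composite connection $A(\theta)$ whose curvature is null, and the WZ term is a Chern-Simons form. The finite series \eqref{A} gives this connection exactly, including its dependence on the fermions of the broken supersymmetries. The actions have the full $\kappa$ symmetry, and all their nondegenerate solutions factorize locally up to gauge transformations.

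The results are classical. We took a trivial heterotic gauge bundle, and we included neither the $\alpha'$ correction to $dH=0$ nor the coupling of the dilaton to the worldsheet curvature. The covariant quantization, in particular the contribution of the $\kappa$ ghosts asked about in \cite{HM}, remains open. Ramond-Ramond flux couples the structure equations for $F$ and $\tilde F$. It would be interesting to know whether they can still be integrated, which would complete the mixed flux supercoset action of \cite{CZ}.

\end{document}
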